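\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\gls}{\widetilde\omega}
\newcommand{\reach}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ask}{Open problem}[section]

\title{The Sofic Generic Limit Sets of Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generic limit set of a cellular automaton is the smallest closed set that attracts a comeager set of configurations. We determine which sofic shifts, and in particular which shifts of finite type, are generic limit sets of one-dimensional cellular automata. A sofic shift is one exactly when its finite factors consist of fixed points, its indecomposable summands are factors of one another, and the graph of connecting orbits between its chain components has no bridge. For indecomposable shifts this is decidable. The proof goes through a realization theorem for a large class of dynamics on subshifts with decidable language. We also characterize the generic limit sets on which the automaton acts as the identity. These results answer three questions of Esnay, N\'u\~nez and T\"orm\"a.
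\end{abstract}

\section{Introduction}

A one-dimensional cellular automaton (CA) transforms a bi-infinite sequence of symbols by applying the same local rule at every position. To understand its long-term behavior, one looks for a set to which its orbits converge. The classical limit set accounts for all orbits, however exceptional. Milnor's generic limit set \cite{Mi85} discards a meager set of initial conditions and describes the fate of a typical one. Djenaoui and Guillon \cite{DG19} showed that the generic limit set of a CA is a subshift. The natural problem is then to say which subshifts occur.

T\"orm\"a \cite{To20} bounded the complexity of their languages and found structural restrictions. Delacourt \cite{De21} proved that their nontrivial properties are undecidable. The work closest to ours is that of Esnay, N\'u\~nez and T\"orm\"a \cite{ENT23}. They realized a large class of chain mixing subshifts, including all the sofic ones, by automata that act on them as the shift. They deduced that a transitive shift of finite type (SFT) is a generic limit set if and only if it is mixing. They then asked which SFTs and which sofic shifts occur in general, and which subshifts occur when the automaton acts on them as the identity.

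We answer these three questions. The \emph{transition graph} of a sofic shift has the chain components as vertices, and one edge for each orbit that leads from one component to another. Our main result, Theorem~\ref{thm:main}, says that a nonempty sofic shift is a generic limit set if and only if
\begin{enumerate}
\item[(i)] each of its finite factors consists of fixed points,
\item[(ii)] its indecomposable summands are factors of one another, and
\item[(iii)] its transition graph has no bridge.
\end{enumerate}
The necessity of (i) and (ii) is due to T\"orm\"a, who also excluded the SFT of nondecreasing sequences over $\{0,1\}$ \cite[Example 2]{To20}. That SFT is the smallest one with a bridge. By contrast, the nondecreasing sequences over $\{0,1,2\}$ do form a generic limit set. For the identity, the answer is the class of coded systems generated by a computably enumerable set of words whose lengths have greatest common divisor~$1$.

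If a generic limit set is not chain transitive, the automaton cannot act on it as a power of the shift \cite[Propositions 3 and 5]{To20}. We therefore have two tasks. The first is to equip a given sofic shift with suitable dynamics. We turn some connecting orbits into gliders that travel against the general flow, and choose them with Robbins' theorem on strongly connected orientations \cite{Ro39}. The idea of making gliders by exchanging syntactically equivalent words appears in the work of Kopra \cite{Ko22} on transitive sofic shifts.

The second task is to make these dynamics attract generic orbits. Here information flows in both directions, so a region that has already converged must be steered from both of its ends. No auxiliary signal may cross the region, since it would show up in the generic limit set. Our solution is to let the two ends communicate through the very dynamics being realized. This gives Theorem~\ref{thm:twoway}, which is not restricted to sofic shifts. The general scheme of computing in finite segments and merging them follows \cite{BDPST15,ENT23}.

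Sections~\ref{sec:def} and~\ref{sec:prelim} contain definitions and facts on sofic shifts, and Section~\ref{sec:obs} proves that the three conditions are necessary. Section~\ref{sec:gen} sets up the common part of our automata. It is applied to the identity in Section~\ref{sec:id} and to other dynamics in Section~\ref{sec:dyn}. Section~\ref{sec:struct} completes the classification, and Section~\ref{sec:future} lists some open problems.

\section{Definitions}\label{sec:def}

Let $\A$ be a finite alphabet and $\sigma$ the left shift on $\A^\Z$. We follow \cite{LM95} for subshifts, sofic shifts and factor maps, and write $\lang(X)$ for the language of $X$. An \emph{endomorphism} of a subshift is a continuous self-map $g$ that commutes with $\sigma$, and a CA is an endomorphism of a full shift. The map $g$ has \emph{neighborhood} $I$ if $g(x)_0$ depends only on $x_I$, and \emph{radius} $\rho$ if it has neighborhood $[-\rho,\rho]$. It is \emph{oblique} if it has a neighborhood in $[1,\infty)$. Two subshifts are \emph{weakly conjugate} if each is a factor of the other.

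Given a CA $f$, let $\omega(x)$ be the set of limit points of the orbit of $x$. The \emph{realm} of a closed set $K$ is $\{x \mid \omega(x)\subset K\}$. The \emph{generic limit set} $\gls(f)$ is the smallest closed set with a comeager realm. It is a nonempty $f$-invariant subshift \cite{DG19}, and $f$ maps it onto itself because $f(\omega(x))=\omega(x)$. As in \cite{ENT23}, we call $X\subset\A^\Z$ a generic limit set if $X=\gls(f)$ for a CA $f$ on some alphabet containing $\A$.

Let $g$ be an endomorphism of $X$. We say that $x$ \emph{reaches} $y$ under $g$, and write $x\reach y$, if for every $\epsilon>0$ there are $x=x^0,\dots,x^n=y$ in $X$ with $n\ge1$ and $d(g(x^i),x^{i+1})<\epsilon$. This relation is closed, transitive and $\sigma$-invariant. A point reaches every limit point of its forward orbit, and is reached from every limit point of a backward orbit. The map $g$ is \emph{chain transitive} if every point reaches every point. See \cite{Ak93} for these notions.

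The \emph{chain components} of $X$ are the classes of points that reach each other under $\sigma$. They are subshifts. The limit points of $\sigma^n(x)$ as $n\to-\infty$ lie in one chain component, the \emph{left end} of $x$, and the \emph{right end} is defined with $n\to+\infty$. If the two ends coincide, then $x$ belongs to that component. Otherwise $x$ is a \emph{transition point}. The \emph{transition graph} $\Gamma(X)$ is the undirected multigraph whose vertices are the chain components and whose edges are the $\sigma$-orbits of transition points, each joining its two ends. It may have infinitely many edges. A \emph{bridge} is an edge that lies on no cycle, where two parallel edges count as a cycle.

A \emph{summand} of $X$ is a minimal nonempty clopen subshift, and $X$ is \emph{indecomposable} if it is its own summand. A \emph{sheet} is a set that is minimal among the nonempty clopen sets invariant under some positive power of $\sigma$. We will see that a sofic shift is a finite union of sheets. Its finite factors then consist of fixed points if and only if every sheet is $\sigma$-invariant, that is, if and only if the sheets are the summands.

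\section{Preliminary results}\label{sec:prelim}

In this section $X$ is a nonempty sofic shift. Our description of its chain components is close to that of Kazda \cite{Ka08}.

Write $u\equiv v$ if $aub\in\lang(X)\Leftrightarrow avb\in\lang(X)$ for all words $a,b$. The classes $[u]$ form the finite \emph{syntactic monoid}. Let $m$ be its size, and put $N=(m!)^2$. Replacing a subword of a point of $X$ by an equivalent word gives a point of $X$.

A word of length $m$ has two equivalent prefixes, so it can be written $uev$ with $e$ nonempty and $ue\equiv u$. We fix one such factorization and call $e$ the \emph{loop} of the word. Wherever the word occurs in a point of $X$, the loop can be deleted or repeated. In the limit, everything on its left or on its right can be replaced by copies of $e$. We call this \emph{pumping}.

A \emph{background} is a point of $X$ with period $m!$. A subword $w$ of length $N$ of a background is an $m!$-th power, so $ww\equiv w$. Every occurrence of a word of length $m$ \emph{determines} a background, obtained by extending its loop periodically in place. A point is \emph{tame} if it agrees with a background on a left half-line and with a background on a right half-line. These two backgrounds are its \emph{tails}. By pumping on both sides of an interval, any point can be made tame without changing it on the interval, and so that it agrees with its tails outside the $m$-neighborhood of the interval. In particular, tame points are dense.

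Let $\Delta$ be the finite directed graph on the backgrounds with an arc $p\to q$ whenever some tame point has left tail $p$ and right tail $q$. The shift acts on $\Delta$. By pumping, if two disjoint occurrences in a word of $\lang(X)$ determine $p$ and $q$, from left to right, then $p\to q$. Likewise, if an occurrence in a background $p$ determines $q$, then $p\to q\to p$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item Every chain component contains a background. If two backgrounds $p,q$ lie in the same chain component, then $\Delta$ has a path from $p$ to a shift of $q$.
\item In a suitable higher block presentation there is a \emph{height function} $\nu\colon\A\to\Z$ that is nondecreasing along every point of $X$, such that the chain components are the nonempty sets $C_a=\{x\in X\mid \nu(x_i)=a \text{ for all } i\}$.
\item The shift $X$ is a finite disjoint union of sheets, each invariant under $\sigma^N$. Two backgrounds lie in the same sheet if and only if they are connected in $\Delta$ when directions are ignored.
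\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ lie in a chain component, and let $p$ be determined by an occurrence in $x$. Pumping to the right gives an orbit from that component to the orbit of $p$, and pumping to the left gives one back. So $p$ lies in the component.

Let $R$ be the Rauzy graph whose edges are the words of length $2m$ in $\lang(X)$. Each chain component is carried by one strongly connected component of $R$. Suppose $R$ has a path from a word of $p$ to a word of $q$. Then some sequence agrees with $p$ on a left half-line and with a shift $q'$ of $q$ on a right half-line, and has all its subwords of length $2m$ in $\lang(X)$. Cut it into words of length $m$. Consecutive words determine backgrounds joined by an arc, so $\Delta$ has a path from $p$ to $q'$. This proves (1).

A path in $\Delta$ also shows that $p$ reaches $q'$ under $\sigma$. Hence distinct chain components are carried by distinct strongly connected components of $R$. Take the vertices of $R$ as letters, and let $\nu$ number the strongly connected components in an order compatible with the edges. A point of constant height has equal ends, which proves (2).

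Let $D$ be clopen and invariant under a power of $\sigma$. A tame point lies in $D$ if and only if its left tail does, and if and only if its right tail does. So $D$ is determined by the backgrounds it contains, and these form a union of connected components of $\Delta$. Conversely, assign to $x$ the component of the background determined by $x_{[0,m)}$. This map is locally constant and $\sigma^N$-invariant, and it sends each background to its own component. This proves (3).
\end{proof}

Whenever heights are used, we work in the presentation of (2), and $m$ and $N$ refer to it. If there is only one chain component, no recoding is needed. A transition point has \emph{type} $(a,b)$, with $a<b$, if its ends are $C_a$ and $C_b$. Let $T_{a,b}$ be the set of these points. A type is \emph{thin} if it has a finite positive number of orbits, \emph{thick} if it has infinitely many, and \emph{open} if $T_{a,b}$ is open in $X$.

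\begin{lemma}\label{lem:triangle}
Suppose a point of type $(a,c)$ has $m$ consecutive letters of height $b$, where $a<b<c$. Then $(a,c)$ is thick, and the types $(a,b)$ and $(b,c)$ are nonempty and not open. In particular $C_a,C_b,C_c$ form a triangle in $\Gamma(X)$.
\end{lemma}

\begin{proof}
Repeating the loop of these letters gives infinitely many orbits of type $(a,c)$. They accumulate at a point of type $(a,b)$ and at a point of type $(b,c)$.
\end{proof}

\begin{lemma}\label{lem:power}
A surjective endomorphism of $X$ has a power that maps each $C_a$ and each $T_{a,b}$ onto itself.
\end{lemma}

\begin{proof}
An endomorphism maps chain components into chain components, and the ends of a point into the ends of its image. By surjectivity the induced map on the finite set of components is onto, so it has a power equal to the identity. That power preserves each set of the partition of $X$ into the $C_a$ and $T_{a,b}$, and hence maps each onto itself.
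\end{proof}

\begin{lemma}\label{lem:oblique}
Let $\gamma$ be a surjective oblique endomorphism of a chain component $C$, with $\gamma^2=\gamma$ on the backgrounds in $C$. Let $P$ be the set of backgrounds it fixes, and call a tame point of $C$ with both tails in $P$ a \emph{move} from its left tail to its right tail.
\begin{enumerate}
\item If $\Delta$ has a path from $p\in P$ to $q\in P$, then a sequence of moves leads from $p$ to $q$.
\item For all $x\in C$ and $n\ge 0$ there are a move $y$ that agrees with its left tail on $(-\infty,n]$ and a time $t$ such that $\gamma^t(y)$ agrees with $x$ on $[-n,n]$.
\item Under $\gamma$, every point of $C$ reaches a shift of every point of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the path stays in $C$ since heights are monotone. Apply $\gamma$ to the tame points that give its arcs.

For (2), let $[1,\rho]$ be a neighborhood of $\gamma$, and choose $x'$ with $\gamma^{t+1}(x')=x$. The word $x_{[-n,n]}$ depends only on the part of $x'$ in $[t+1-n,\,n+(t+1)\rho]$. Pump on both sides of this interval to get a tame point $y'$. For large $t$, the move $y=\gamma(y')$ has the required properties.

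The orbit of a tame point with right tail $q$ converges to $\gamma(q)\in P$. Since tame points are dense and $\reach$ is closed, every point reaches a point of $P$. By (2), every point is reached from a point of $P$. If $y$ is a move from $p$ to $q$, then the points $\sigma^{-Ni}(y)$ tend to $p$ and all reach $q$, so $p\reach q$. Now (3) follows from (1) and Lemma~\ref{lem:structure}(1).
\end{proof}

\section{Obstructions}\label{sec:obs}

The first two obstructions are known. We include a short proof for sofic shifts.

\begin{proposition}[\cite{To20}, Lemma 4 and Proposition 6]\label{prop:cyclic}
If $X=\gls(f)$ is sofic, then its sheets are $\sigma$-invariant and $f$ permutes them cyclically. In particular, (i) and (ii) hold.
\end{proposition}

\begin{proof}
The preimage in $X$ of a sheet is a nonempty union of sheets, so $f$ permutes the sheets. For each $x$ in the realm of $X$ there is therefore a unique sheet $D$ with $d(f^t(x),f^t(D))\to0$. Let $G_D$ be the set of these $x$. It is Borel and $\sigma^N$-invariant, so it is meager or comeager by the topological zero-one law \cite[Theorem 8.46]{Ke95}. Hence exactly one $G_D$ is comeager. Since $\sigma(G_D)=G_{\sigma(D)}$, this $D$ is $\sigma$-invariant. The closed set $\bigcup_t f^t(D)$ has a comeager realm, so it equals $X$.
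\end{proof}

\begin{lemma}\label{lem:bridge}
Suppose the orbit $O$ of $y$ is a bridge of the sofic shift $X$. Then $y$ is isolated, and $X=Y_-\sqcup O\sqcup Y_+$, where $Y_-$ and $Y_+$ are subshifts that contain the left and the right end of $y$ respectively. Each of them is a union of sets $C_a$ and $T_{a,b}$.
\end{lemma}

\begin{proof}
Delete the bridge. Let $V_+$ be the set of vertices still connected to the right end of $y$, and $V_-$ the set of the others. Let $Y_\pm$ consist of the points with both ends in $V_\pm$.

Let $x$ be a limit of points of $Y_+$, and let $C_a$ be an end of $x$. Some $x'\in Y_+$ has $m$ consecutive letters of height $a$. By Lemma~\ref{lem:triangle}, $C_a$ is an end of $x'$ or forms a triangle with the ends of $x'$. A triangle contains no bridge, so $C_a\in V_+$. Thus $Y_+$ is closed, and so is $Y_-$ by the same argument. The point $y$ is isolated within $O$ by the position of its first change of height, so it is isolated in $X$.
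\end{proof}

\begin{proposition}\label{prop:nobridge}
A sofic generic limit set has no bridge.
\end{proposition}

\begin{proof}
Let $X=\gls(f)$, and let $y$ and $Y_\pm$ be as above. Choose $\varphi=f^n$ as in Lemma~\ref{lem:power}. Then $\varphi(Y_\pm)\subset Y_\pm$. The bridge has no parallel edge, so $\varphi(y)=\sigma^s(y)$ for some $s$.

The set $X\setminus\{y\}$ is closed, so its realm is not comeager. Hence, for some $0\le i<n$, there is a nonmeager set of points $x$ in the realm of $X$ such that $y$ is a limit point of $(f^{nt+i}(x))_t$. For such an $x$, let $x^t\in X$ be a point nearest to $f^{nt+i}(x)$. Then $d(\varphi(x^t),x^{t+1})\to0$, and $x^t=y$ infinitely often because $y$ is isolated.

Suppose $s>0$. The set $U=Y_+\cup\{\sigma^j(y)\mid j>0\}$ is clopen in $X$, and $\varphi(U\cup\{y\})\subset U$. After a late visit to $y$, the sequence $x^t$ stays in $U$ and never returns to $y$, a contradiction. The case $s<0$ is symmetric.

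So $s=0$, and then $x^t=y$ for all large $t$. The Borel set $G=\{x\mid f^{nt+i}(x)\to y\}$ is thus nonmeager, and so comeager in a cylinder. It follows that $G$ meets $\sigma^j(G)$ for large $j$. This gives $\sigma^j(y)=y$, which is impossible for a transition point.
\end{proof}

\section{Generic construction}\label{sec:gen}

We use the walls-and-counters construction of \cite{DPST11}, described in detail in \cite[Section 3.2]{BDPST15}, to discard the initial data. In \cite[Sections 3 and 4.2]{De21} it is run at arbitrary speed, with an arbitrary CA in the protected area. It gives the following.

\begin{lemma}\label{lem:clean}
Let $F$ be a CA on $\B^\Z$, let $\$\in\B$ be a quiescent state, and let $\I\in\B$ be a state that $F$ never produces. There is a CA $f$ on a larger alphabet, equal to $F$ on $(\B\setminus\{\I\})^\Z$, with the following property. Suppose $x$ has infinitely many symbols $\I$ in both directions, and let $\bar x$ be obtained by replacing all its other symbols by $\$$. Then for every $i$ we have $f^t(x)_i=F^t(\bar x)_i$ for all large $t$.
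\end{lemma}

Briefly, each $\I$ emits an age counter in both directions, at a speed exceeding the radius of $F$. Counters overwrite what they cross with $\$$. When two counters meet, the older is destroyed, or both are if they have the same age. Those emitted by $\I$ are the youngest possible, so they vanish only in pairs, and behind them $F$ runs as it does on $\bar x$.

We call $\I$ a \emph{seed} and the elements of $\{\I,\$\}^\Z$ \emph{seed configurations}. The map $x\mapsto\bar x$ is continuous and open, so preimages of comeager sets are comeager. It therefore suffices to describe $F$ on the orbits of seed configurations.

For the rest of this section, $X=X_0\sqcup\dots\sqcup X_{k-1}\subset\A^\Z$ is a disjoint union of subshifts, and $g$ is an endomorphism of $X$ of radius $\rho$ with $g(X_i)=X_{i+1 \bmod k}$. We take $\A\subset\B\setminus\{\I,\$\}$ and call the cells with a state in $\A$ \emph{plain}.

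\begin{lemma}\label{lem:criterion}
Suppose that $F$ agrees with $g$ on $X$ and satisfies the following.
\begin{enumerate}
\item In the orbit of a seed configuration, plain cells stay plain, and every word formed by plain cells is in $\lang(X)$.
\item Let $T\ge0$ and let $u\in\lang(X_0)$ have length $2n+1$. Every finite pattern over $\{\I,\$\}$ extends to a seed configuration whose orbit has $u$ on $[-n,n]$ at some time after $T$.
\end{enumerate}
Then the CA $f$ of Lemma~\ref{lem:clean} agrees with $g$ on $X$, and $\omega(x)=X$ for a comeager set of $x$. In particular $\gls(f)=X$.
\end{lemma}

\begin{proof}
For fixed $u$ and $T$, the conclusion of (2) holds on an open dense set of seed configurations. So for a comeager set of $x$ we have $X_0\subset\omega(x)$, and $\omega(x)\subset X$ by (1). Since $\omega(x)$ is $f$-invariant, it equals $X$.
\end{proof}

\paragraph{Blocks and islands.}
A seed at position $s$ marks a border between the cells $s-1$ and $s$. The borders divide $\Z$ into \emph{blocks}, which may be infinite. A maximal run of plain cells is an \emph{island}, and a block is \emph{alive} until it is absorbed into an island. The two end cells of an alive block are its \emph{ports}. Each port displays a word of $\A^\rho$, its \emph{margin}. A plain cell applies the local rule of $g$ to its island, extended on both sides by the margins of the adjacent ports. Thus $F$ agrees with $g$ on $X$.

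The cells of alive blocks have finitely many layers for standard devices: signals, the time modulo $k$, Turing machines, and conveyor belts as in \cite{ENT23}. A belt is a circular word folded onto two layers. It is written while standing still and started by a firing squad, after which it presents one letter per step to a port. A port can thus execute a precomputed list of instructions in real time, once or periodically, however slow the computation was.

\paragraph{Clocks and rounds.}
Each seed starts a \emph{clock} on either side of its border. The clocks are copies of one Turing machine, mirrored on the left side. Two signals sent from the ends of a block mark its middle, and a clock that tries to leave its half of the block stops forever. All other clocks remain exactly synchronous.

Their computation is divided into \emph{rounds} $W=1,2,\dots$. A round begins with a preparation, in which the clock marks all the tape it will need during the round. Let $\ell_W$ be the least length of a block whose clocks complete this preparation, and put $\ell_0=0$. Blocks of length at least $\ell_W$ are \emph{active} in round $W$, and the others are \emph{passive}. By marking extra cells we can make $\ell_W$ exceed any computable function of $W$ and $\ell_{W-1}$. By counting on the marked tape, a clock can pause for longer than any computable function of $W$, or for $3^{\ell_W}$ steps.

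\section{Realization of the identity}\label{sec:id}

The first application needs only Lemma~\ref{lem:clean}. The subshifts below are coded systems in the sense of \cite{BH86}, and the blocking word in the proof is that of \cite[Proposition 2]{To20}.

\begin{theorem}\label{thm:id}
A subshift $X$ is the generic limit set of a CA that acts on it as the identity if and only if $\lang(X)$ is the set of subwords of words in $G^*$, for some computably enumerable set $G$ of nonempty words whose lengths have greatest common divisor $1$.
\end{theorem}

\begin{proof}
Let $f$ have radius $r\ge1$ and act as the identity on $X=\gls(f)$. By Baire's theorem there are a time $T$ and a word $b$, placed on $[-n,n)$ with $n\ge r$, such that $f^t(x)_{[-r,2r)}\in\lang(X)$ for all $t\ge T$ and all $x$ in this cylinder. Then $f^t(x)_{[0,r)}$ is constant for $t\geq T$. After extending $b$, the whole sequence $(f^t(x)_{[0,r)})_{t\ge0}$ is independent of $x$, so no information crosses this window.

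For any word $v$, all points containing $bvb$ at position $-n$ therefore have the same evolution on $[0,|bv|)$. Some of these points lie in the realm of $X$, so this evolution stabilizes at a word $c(v)\in\lang(X)$. We compute $c(v)$ by simulating until two consecutive times after $T$ give the same word. The set $G$ of all $c(v)$ is thus computably enumerable, and it contains words of every length at least $|b|$. Since $c(v)c(v')=c(vbv')$, we have $G^*\subset\lang(X)$. Conversely, a generic point contains $b$ infinitely often in both directions, so its orbit converges to a concatenation of words of $G$. Hence every word of $X$ is a subword of a word in $G^*$.

Now let $G$ be given. There are a finite $G_0\subset G$ and $\lambda\geq 1$ such that $G_0^*$ contains a word of each length at least $\lambda$. We define $F$ to fix all plain cells, and to ignore every seed that has another seed at distance less than $\lambda$. In a block of length $\ell\ge\lambda$, a machine runs an enumeration of $G^*$ for $\ell$ steps. It concatenates as many of the first outputs as fit in length $\ell-\lambda$, and pads the result to length $\ell$ with words of $G_0$. It writes this word in the block and erases the other layers.

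A generic orbit converges to a concatenation of words of $G$, so $\gls(f)\subset X$. Each word of $G^*$ is written in all long enough blocks. So for every word of $X$ and every position, generic orbits in some cylinder converge to a point with that word at that position. Hence $\gls(f)=X$.
\end{proof}

\section{Realization of dynamics}\label{sec:dyn}

\subsection{Statements}

Let $X=X_0\sqcup\dots\sqcup X_{k-1}$ and $g$ be as in Section~\ref{sec:gen}, and let $\gamma$ be the restriction of $g^k$ to $X_0$. We call $(X,g)$ \emph{realizable} if some CA $f$ agrees with $g$ on $X$ and satisfies $\omega(x)=X$ for a comeager set of $x$.

We say that $\gamma$ \emph{transmits to the right} if for every $w$ there are points $x,x'$ that agree on $[-w,\infty)$, and a time $t$ at which $\gamma^t(x)$ and $\gamma^t(x')$ differ somewhere in $[0,\infty)$. Transmission to the left is defined symmetrically.

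\begin{theorem}\label{thm:twoway}
Suppose that $\lang(X)$ is decidable, and that $\gamma$ is chain transitive, fixes a $\sigma$-periodic point and transmits in both directions. Then $(X,g)$ is realizable.
\end{theorem}

An oblique map does not transmit to the right, and needs a separate construction.

\begin{theorem}\label{thm:oneway}
Suppose that $X$ is sofic, that $X_0$ has one chain component and one sheet, that $g$ is oblique, and that $\gamma^2=\gamma$ on the backgrounds of $X_0$. Then $(X,g)$ is realizable.
\end{theorem}

\subsection{Communicating through an island}

Assume the hypotheses of Theorem~\ref{thm:twoway}. Let $p$ be the periodic point, and let $W\ge\rho$. A \emph{run} of width $W$ is a sequence $v_0,\dots,v_T$ of words indexed by $[-\rho,W+\rho)$, with $k\mid T$ and $v_t\in\lang(X_{t\bmod k})$, such that the local rule of $g$ maps $v_t$ to the restriction of $v_{t+1}$ to $[0,W)$. The restrictions to $[-\rho,0)$ and $[W,W+\rho)$ are the margins of the run. If an island starts with the middle part of $v_0$ and its ports display these margins, then it follows the run.

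By chain transitivity, any two words of $\lang(X_0)$ of length $W+2\rho$ are joined by a run. A \emph{circuit} is a run that begins and ends with $p_{[-\rho,W+\rho)}$. We use three objects.
\begin{itemize}
\item A \emph{tour} is a circuit that visits every word of $\lang(X_0)$ of length $W+2\rho$, at times divisible by $k$. For each of the finitely many shifts $q$ of $p$, we mark one such visit to $q_{[-\rho,W+\rho)}$ as the \emph{stop} for $q$.
\item A \emph{right signal} is a pair of circuits of equal length together with a time $t^*$. The two right margins must agree up to and including time $t^*$, and the two words at time $t^*$ must differ on $[W-\rho,W)$.
\item A \emph{left signal} is the mirror notion.
\end{itemize}

To see that a right signal exists, take $x,x'\in X_0$ that agree on $[-\rho,\infty)$ and whose $g$-orbits eventually differ in $[W-\rho,\infty)$. At the first time this happens, the orbits still agree on $[W,\infty)$, because $g$ has radius $\rho$. Start both circuits with the same run from $p$ to $x_{[-\rho,W+\rho)}$. Follow the orbits of $x$ and $x'$ respectively past that time, and return to $p$. Equalize the lengths by following the orbit of $p$. Left signals are obtained in the same way. As $\lang(X)$ is decidable, all three objects can be computed from $W$ by exhaustive search.

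The \emph{program} of width $W$ consists of a tour, a right signal and a left signal, repeated periodically. It is stored on belts at both ports of an island, with the two circuits of each signal on parallel tracks. During the right signal, the left port follows one of the two circuits, according to a bit in its state. The right port displays the common margins until time $t^*$. At that time it reads the last $\rho$ cells of the island, learns which circuit was chosen, and follows it. The left signal works likewise.

The island thus always holds a word of $\lang(X)$, while the ports exchange one bit in each direction per period. They can send a message of fixed size, such as the state of a Turing machine head, in a bounded number of periods. So a head can walk on the alive cells as if the islands were absent. Crossing an island delays it by at most a computable function of the width.

\subsection{Merging islands}

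\begin{proof}[Proof of Theorem~\ref{thm:twoway}]
We require $\ell_W>W$, and maintain the following invariant. At the start of round $W$, every island has some width $w<W$, its ports run the program of width $w$, and $w$ is recorded in the block on its right. Initially there are no islands, and nothing happens in the rounds $W<\rho$.

In round $W\ge\rho$, every active block marks its ports as active and sends a head to the left. The head counts the cells it passes and adds the recorded widths of the islands, returning to its own block to update the count. It gives up if the count would exceed $W$, or if it meets an active port when the count is smaller than $W$. Each head stays between two consecutive active blocks, so heads never meet.

Otherwise the head has found an interval $J$ of length exactly $W$ between two active blocks. This interval consists of islands and passive blocks. Align $p$ with the left end of $J$. The head flags the port at that end, walks back to the right, and flags the port at the other end. On the way it does two things.
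\begin{enumerate}
\item It \emph{paints} the alive cells of $J$, and the two flagged ports, with the orbit of $p$. A painted cell stores which of the finitely many points $g^t\sigma^i(p)$ should be seen from its position, and updates this at each step. For this the head only needs the time modulo $k$ and its position modulo the period of $p$.
\item When it crosses an island for the last time, it adds to its message the shift $q$ of $p$ that should be seen from the left end of that island. Both ports then know $q$. At the next stop for $q$ they leave the program, and from then on they display the margins of the orbit of $q$. We say that the island is \emph{parked}.
\end{enumerate}
Once the head has left a painted block and the islands adjacent to that block are parked, a signal turns its cells into plain cells according to the paint. Meanwhile, painted cells next to plain cells serve as ports. In the end $J$ is one island that follows the orbit of $p$.

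All this involves at most $W$ cells and only programs of width less than $W$. So it ends within a time computable from $W$, and the clocks pause for longer than that. Then each clock at a flagged port records $W$ and loads the program of width $W$. The two clocks are synchronous, so they start their belts at the same time, which we make divisible by $k$. The clocks at unflagged ports perform the same steps without writing. All marks and flags are cleared, and the invariant is restored. A block absorbed in this round has length at most $W<\ell_W$, so active blocks are always alive.

We verify the hypotheses of Lemma~\ref{lem:criterion}. Plain cells stay plain, and an island always follows a run or the orbit of a shift of $p$. This gives (1). For (2), extend the given pattern by one seed on each side, so that the interval $J$ between the two new borders contains $[-n,n]$ and has length $W\ge\max(T,\rho)$. Put no seeds further out. The two infinite blocks are always active, and the blocks in $J$ are shorter than $\ell_W$. So $J$ becomes an island in round $W$. Its tour then displays $u$ on $[-n,n]$.
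\end{proof}

\subsection{The oblique case}

Now only the port on the right of an island matters, but it gets no feedback. The perturbations it emits may spread as they travel, and two of them could combine into a forbidden word. We prevent this by bounding how fast islands grow.

\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
If $X_0$ is a single point, let every seed spread the orbit of that point. Assume otherwise. By Lemma~\ref{lem:structure}, the graph $\Delta$ of $X_0$ is connected, and each vertex has a path to a shift of every other. Since $\sigma$ acts on $\Delta$ with finite order, $\Delta$ is strongly connected. With the notation of Lemma~\ref{lem:oblique}, any two points of $P$ are therefore joined by a sequence of moves.

Let $[1,\rho]$ be a neighborhood of $g$. We enlarge $\rho$ so that the following hold for all $q\in P$, $t\ge0$ and $r\in\Z$. First, $g^t(q)_{[r,r+\rho)}$ determines $q$, given $t$ and $r$. Second,
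\begin{quote}
$(*)$ if $z\in X$ agrees with $g^t(q)$ on $[r,r+\rho)$, then replacing $z$ by $g^t(q)$ on $(-\infty,r)$ gives a point of $X$.
\end{quote}
This is possible because there are finitely many points $g^t(q)$, and each is periodic, so that a power of its period word is idempotent in the syntactic monoid of $X$.

We use only moves that agree with their left tail on $(-\infty,\rho)$, which can be arranged by shifting by a multiple of $N$. Fix a computable sequence $y_1,y_2,\dots$ in which every such move occurs infinitely often, and in which $y_W$ goes from $p_{W-1}$ to $p_W$. Let $e_W\ge1$ be such that $y_W$ agrees with $p_W$ on $[e_W,\infty)$. We take $\ell_1$ large, and require
\[
\ell_W\ge 4(e_W+\ell_{W-1}^2+1).
\]

\emph{Active blocks.} Every left port initially displays $g^t(p_0)_{[0,\rho)}$ at time $t$. In round $W$, an active block \emph{emits} $y_W$: from a time divisible by $k$ on, its left port displays $g^t(y_W)_{[0,\rho)}$ for $t=0,1,\dots$. After $e_W$ steps this is the orbit of $p_W$, which needs only finite memory. The clocks pause for $3^{\ell_W}$ steps before and after the emission.

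To each alive block we attach a point $z\in X$, its \emph{picture}. The island on the left of the block, which may be empty, and the margin of its left port form the corresponding subword of $z$. The picture evolves by $g$. When an emission starts, it changes from $p_{W-1}$ to $y_W$, both aligned with the port, which does not affect that subword. A block is \emph{at rest} if its picture can be taken to follow the orbit of a point of $P$.

\emph{Passive blocks.} A block of length $\ell$ that becomes passive will be at rest, following some $q\in P$. It paints its cells with the orbit of $q$. The paint is then updated by $g$ as a continuation of the island on its left, and the right port feeds it with the margins of $q$.

Let $r$ be the first position to the right of the block, and $z$ the picture of the next alive block on the right. The right port can see $z_{[r,r+\rho)}$. Its \emph{status} is \emph{agreement} if this word matches the orbit of $q$, and \emph{disagreement} otherwise. When the status changes to agreement and no countdown is running, the block starts a countdown that lasts between $2^\ell$ and $c2^\ell$ steps, for a constant $c$. If there is agreement when the countdown ends, the port \emph{opens}. It stops feeding the paint, which becomes part of the island on the right, and a signal erases the other layers of the block. By $(*)$, the merged island has a picture in $X$, obtained by replacing $z$ with the orbit of $q$ to the left of $r$. The status of a port does not change while the next block on its right is at rest, nor at the moment when that block opens.

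\emph{Invariant.} We claim that when the emission of round $W$ starts, all blocks are at rest and no countdown is running. Moreover, an alive block of length $\ell$ has on its left an island of width $w\le\ell_{W-1}^2$, and $\ell+w<2^\ell$ if $\ell$ is finite. This holds for $W=1$, when all widths are zero.

Consider an active block whose left port is at position $0$ and whose island has width $w$. Count time from the start of the emission. Since $g$ is oblique, the picture agrees with $g^t(p_W)$ on $[e_W-t,\infty)$ at time $t$. Openings preserve this, since a port in agreement within that half-line has $q=p_W$.

Let $b_1,b_2,\dots$ be the blocks that open into this island, in order. Let $b_i$ have length $\lambda_i$ and island width $w_i$, and let $r_i$ be the first position to its right. Let $t_i$ be the time of the status change that started its successful countdown. The status cannot change between times $t-1$ and $t$ if $e_W-(t-1)\le r_i$, so
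\[
\pi_i:=e_W-t_i-r_i\ge0.
\]
The status of $b_{i+1}$ is constant until $b_i$ opens, so $t_{i+1}\ge t_i+2^{\lambda_i}$. Also $r_{i+1}=r_i-\lambda_i-w_i>r_i-2^{\lambda_i}$. Thus $\pi_{i+1}<\pi_i$. As $\pi_1\le e_W+w$, at most $e_W+w+1\le\ell_W/4$ blocks open. Each adds less than $\ell_W+\ell_{W-1}^2\leq 5\ell_W/4$ to the width, so the width stays at most $\ell_W^2$. The active block has length $\ell\ge\ell_W\geq 8$, so $\ell+\ell_W^2<2^\ell$.

After $e_W+\ell_W^2$ steps, the block is at rest and no status changes any more. The last countdown and erasure end $O(2^{\ell_W})$ steps later, within the pause. This proves the invariant. In particular, pictures remain in $X$, which gives hypothesis (1) of Lemma~\ref{lem:criterion}.

For hypothesis (2), extend the given pattern by one seed to the left of $-n$ and one to the right of $n$, and put no seeds further out. The infinite block on the right is always active, and its island follows the orbit of each emitted move until it is at rest. Suppose the nearest alive block on its left is finite and never opens. That block eventually becomes passive, following some $q$. Since $X_0$ is not a single point, Lemma~\ref{lem:oblique}(2) gives a later move that causes disagreement. Consider the first round from then on that ends in agreement. It exists because $q$ occurs infinitely often among the $p_W$. After the last status change of that round, a countdown ends in agreement and the block opens, a contradiction.

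So the island eventually contains $[-n,n]$. By Lemma~\ref{lem:oblique}(2) again, some move displays $u$ there, and this move is emitted infinitely often.
\end{proof}

\section{Realization of structure}\label{sec:struct}

\subsection{Statement and auxiliary results}

\begin{theorem}\label{thm:main}
A nonempty sofic shift $X$ is a generic limit set if and only if every finite factor of $X$ consists of fixed points, the summands of $X$ are pairwise weakly conjugate, and $\Gamma(X)$ has no bridge. In that case the CA can be chosen so that $\omega(x)=X$ for a comeager set of $x$.
\end{theorem}

What remains is to find dynamics to which Section~\ref{sec:dyn} applies. If there are several summands, then going once around them produces an endomorphism $h$ over which we have no control. The next result corrects any such map.

\begin{proposition}\label{prop:gliders}
Let $X$ be a sofic shift with one sheet, at least two chain components and no bridge, and let $h$ be a surjective endomorphism of $X$. There are $j\ge1$ and a surjective endomorphism $\psi$ such that $\gamma=h^j\psi$ is chain transitive, fixes a $\sigma$-periodic point and transmits in both directions.
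\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:gliders}]
Necessity was proved in Section~\ref{sec:obs}. Conversely, let $X_0,\dots,X_{k-1}$ be the summands. Each is a sofic shift with one sheet and no bridge. Choose factor maps $\phi_i\colon X_i\to X_{i+1\bmod k}$, and let $h=\phi_{k-1}\cdots\phi_0$. Given $j\geq 1$ and a surjective endomorphism $\psi$ of $X_0$, replace $\phi_0$ by $\phi_0\psi$, and then $\phi_{k-1}$ by $h^{j-1}\phi_{k-1}$. Together the new maps form an endomorphism $g$ of $X$, with $g(X_i)=X_{i+1\bmod k}$ and $g^k=h^j\psi$ on $X_0$.

If $X_0$ has at least two chain components, apply Proposition~\ref{prop:gliders} and Theorem~\ref{thm:twoway}. Otherwise, take $\psi=\mathrm{id}$ and choose $j$ so that $h^j$ is idempotent on the backgrounds of $X_0$. Compose $g$ with a large power of $\sigma$ that fixes these backgrounds, so that it becomes oblique, and apply Theorem~\ref{thm:oneway}.
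\end{proof}

We now prove Proposition~\ref{prop:gliders}. Its conclusion is invariant under conjugacy, so we may assume that $X$ has a height function $\nu$.

For tame points, write $x\approx y$ if they have the same tails and $x_{[-nN,nN)}\equiv y_{[-nN,nN)}$ for all large $n$. Subwords of length $N$ of backgrounds are idempotent, so the class of $x_{[-nN,nN)}$ is eventually constant. Hence $\approx$ has finitely many classes. Moreover, the class of a point is unchanged if we apply $\sigma^N$, or if we replace a subword by an equivalent word whose length differs by a multiple of $N$, keeping one side in place.

The \emph{size} of a tame transition point is the least value of $i'-i$ such that it agrees with its left tail on $(-\infty,i)$ and with its right tail on $[i',\infty)$. There are finitely many orbits of each size.

The next lemma gives a surjective map $\eta$ for which some points are not needed as preimages. We will be free to redefine it near those points.

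\begin{lemma}\label{lem:insert}
For every $S$ there are type-preserving endomorphisms $\iota,\eta$ of $X$ with the following properties.
\begin{enumerate}
\item $\eta\iota=\mathrm{id}$.
\item $\eta$ acts on each chain component as a power of $\sigma^N$, and $\eta(x)\approx x$ for all tame $x$.
\item If $\iota(x)$ is a tame transition point of size at most $S$, then it is a shift of $x$ and has size at most $2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N'\ge S+2N$ be a multiple of $N$. Call an element $s$ of the syntactic monoid \emph{recurrent} if $s[e]=s$ for some nonempty word $e$. We can then take $|e|\le m$, and we fix a power $e_s$ of $e$ of length $N'$.

Fix a height $a$. A point $x$ has at most one \emph{$a$-cut}, that is, a position $i$ with $\nu(x_{i-1})\le a<\nu(x_i)$. We define two maps that commute with $\sigma$. Suppose $x$ has its $a$-cut at $0$. Let $i\ge1$ be minimal such that $s=[x_{[0,i)}]$ is recurrent, so that $i\le m$.
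\begin{itemize}
\item The map $\iota_a^+$ inserts $e_s$ at position $i$, and moves the rest of $x$ to the right.
\item If $x_{[i,i+N')}=e_s$, the map $\eta_a^+$ deletes this word and moves the rest of $x$ to the left. Otherwise it deletes loops of total length $N'$ from $x_{[1,m^2N']}$, by a fixed rule. Such loops exist: among $mN'$ consecutive words of length $m$, at least $N'$ have loops of the same length $d\le m$, and we delete $N'/d$ of these loops.
\end{itemize}
If all heights in $x$ are at most $a$, both maps fix $x$. If all exceed $a$, they act as $\sigma^{-N'}$ and $\sigma^{N'}$ respectively.

These rules are local, since the height of a cell tells on which side of the cut it lies. They replace words by equivalent words, so they map $X$ into $X$. The insertion leaves the cut and the prefix $x_{[0,i)}$ unchanged, so $\eta_a^+\iota_a^+=\mathrm{id}$. Let $\iota_a^-$ and $\eta_a^-$ be the mirror maps, which act on the left of the cut. Let $\iota$ be the composition of all the $\iota_a^\pm$, and $\eta$ the composition of the $\eta_a^\pm$ in the opposite order. Then (1) and (2) hold.

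For (3), let $z$ be a tame transition point of size at most $S$, and suppose $z=\iota_a^\pm(x')$. If $z$ has no $a$-cut, it is a shift of $x'$. Otherwise the inserted word has length $N'$ and period $m!$. At least $m!$ of its letters lie in a maximal half-line on which $z$ agrees with one of its tails, and by periodicity all of them do. So deleting this word merely shifts $z$, and again $z$ is a shift of $x'$.

If $z=\iota(x)$, we apply this to each factor of $\iota$ in turn. We find that $z$ is a shift of $x$, and that all insertions were made in the tails. Now let $C_a$ be the left end of $z$. The insertion by $\iota_a^+$ is at heights above $a$, so it is in the right tail. The insertion by $\iota_a^-$ is at height $a$, so it is in the left tail. Both are within distance $m$ of the $a$-cut, so $z$ has size at most $2m$.
\end{proof}

\subsection{Choosing gliders}

We may replace $h$ by any of its powers. By Lemma~\ref{lem:power}, assume that it maps each $C_a$ and each $T_{a,b}$ onto itself. It then permutes the finitely many $\sigma^N$-orbits of each thin type. So we may also assume that it preserves each of these orbits, and that $h^2=h$ on the backgrounds. All these properties pass to powers.

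\begin{lemma}\label{lem:return}
After replacing $h$ by a power, every open thick type contains tame points $z^-\approx z$ such that $h(z^-)=z$ and $z$ has size greater than $2m$.
\end{lemma}

\begin{proof}
Let $J$ be the number of ways to assign an $\approx$-class to each open thick type. Fix such a type $T$. Its tame points are dense in $T$, and so are their images under $h^J$. A finite union of orbits of tame points of $T$ is closed in $T$, so these images lie in infinitely many orbits. On the other hand, the points of size at most $2m$ and their first $J$ images lie in finitely many orbits. Hence there is a tame $y_T\in T$ such that $y_T,h(y_T),\dots,h^J(y_T)$ all have size greater than $2m$.

By the pigeonhole principle, there are $0\le i<i'\le J$ with $h^i(y_T)\approx h^{i'}(y_T)$ for all $T$ at once. Take these two points as $z^-$ and $z$, and replace $h$ by $h^{i'-i}$.
\end{proof}

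Call an edge of $\Gamma(X)$ \emph{rigid} if its type is open and thin. There are finitely many rigid edges. Their points are isolated, and hence tame.

Since $X$ has one sheet, $\Delta$ is connected, and so is $\Gamma(X)$. Contracting all edges that are not rigid gives a finite connected multigraph without bridges. By Robbins' theorem \cite{Ro39}, such a graph has a strongly connected orientation. Fix one, and call a rigid edge \emph{reversed} if it is oriented from its higher end to its lower end.

The \emph{gliders} are the points $z$ of Lemma~\ref{lem:return}, one for each open thick type, together with one point $z$ on each reversed edge. In the latter case, let $z^-$ be the point in the $\sigma^N$-orbit of $z$ with $h(z^-)=z$. In both cases $z^-\approx z=h(z^-)$.

Let $H$ be the directed graph on the chain components with an arc $C_a\to C_b$ for each edge of type $(a,b)$ that is not reversed, and an arc $C_b\to C_a$ for each glider of type $(a,b)$.

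\begin{lemma}\label{lem:H}
The graph $H$ is strongly connected. In particular, there is a glider, and there is an edge that is not reversed.
\end{lemma}

\begin{proof}
We show by descending induction on $b-a$ that if an edge of type $(a,b)$ is not rigid, then $H$ has a path from $C_b$ to $C_a$. If the type is open, then it is thick and has a glider.

Otherwise, some point of $T_{a,b}$ is a limit of points outside $T_{a,b}$. One of these has $m$ consecutive letters of height $a$, and $m$ of height $b$. Its type is $(a',b')\ne(a,b)$, with $a'\le a$ and $b\le b'$. By Lemma~\ref{lem:triangle} this type is thick, so by induction there is a path from $C_{b'}$ to $C_{a'}$. If $b<b'$, the same lemma shows that $(b,b')$ is nonempty and not open, so $H$ has the arc $C_b\to C_{b'}$. Likewise it has the arc $C_{a'}\to C_a$ if $a'<a$. Together these give the required path.

So the two ends of a contracted edge are joined in both directions, and the rigid edges supply the chosen orientation. Hence $H$ is strongly connected. Arcs of the first kind increase the height and arcs of the second kind decrease it, so both kinds occur.
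\end{proof}

Let $S$ bound the sizes of the gliders, take $\iota$ and $\eta$ from Lemma~\ref{lem:insert}, and let $r$ be a radius of both $h$ and $\eta$. For a transition point $x$, let $c(x)$ be the position of its first change of height. There is a constant $\delta\geq 0$ such that
\begin{equation}\label{eq:cut}
c(h\eta(x))\le c(x)+\delta
\end{equation}
for all transition points $x$. Indeed, $h\eta$ preserves each chain component. By compactness, it therefore preserves the height at the center of any long enough word of constant height. The height changes fewer than $|\A|$ times, so such a word occurs within a bounded distance to the right of $c(x)$.

Let $K>2r+\delta$ be a multiple of $N$, and put $\psi_0=\sigma^K\eta$. Then $h\psi_0$ is oblique. For each glider $z$ we have $\psi_0(z)\approx z\approx\sigma^{-N}(z^-)$. So for some $L'$, the points $\psi_0(z)$ and $\sigma^{-N}(z^-)$ agree outside $[-L',L')$ and have equivalent words on this interval.

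Choose $L>L'+K+2r+N$ so large that each glider $z$ agrees with its tails outside $(-L+N,L-N)$, and its \emph{window} $z_{[-L,L)}$ has the following properties.
\begin{itemize}
\item Every point containing the window has the type of $z$. This is possible because the type is open.
\item If $z$ lies on a reversed edge, then only its shifts contain the window. This is possible because $z$ is isolated.
\item If $z$ has thick type, then no point of $\iota(X)$ contains the window. This is possible because $\iota(X)$ is a subshift that does not contain $z$, by Lemma~\ref{lem:insert}(3).
\end{itemize}
Call a point \emph{special} if it contains the window of a glider. The glider is then unique, and so is the position of the window, which is determined by the first change of height.

Define $\psi(x)=\psi_0(x)$ if $x$ is not special. If $x$ agrees with a glider $z$ on $[-L,L)$, then $\psi_0(x)$ agrees with $\psi_0(z)$ on $[-L',L')$. We obtain $\psi(x)$ by replacing this word with the equivalent word of $\sigma^{-N}(z^-)$, and we extend the rule to shifts of $x$. This is a local rule that maps $X$ into $X$. Put $\gamma=h\psi$. Every glider satisfies
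\[
\gamma(z)=\sigma^{-N}(z).
\]
So gliders travel to the right, and $\gamma$ fixes their tails. In particular it fixes a $\sigma$-periodic point. On each chain component, $\gamma$ is $h$ composed with a power of $\sigma^N$, and it satisfies the hypotheses of Lemma~\ref{lem:oblique}.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:backward}
The map $\psi$ is surjective. If $x$ has type $(a,b)$ and is not on a reversed edge, then it has a backward $\gamma$-orbit $(x^{-t})_{t\geq 0}$ in $T_{a,b}$ with $c(x^{-t})\to\infty$. In particular, $x$ is reached from a point of $C_a$.
\end{lemma}

\begin{proof}
Let $x'$ be a point that is not on a reversed edge, and put $x''=\sigma^{-K}\iota(x')$. By Lemma~\ref{lem:insert}(3), $x''$ is not on a reversed edge either. It lies in $\iota(X)$, so it is not special. Hence $\psi(x'')=\psi_0(x'')=x'$. Since $\psi$ also maps each reversed edge onto itself, it is surjective.

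Given $x$, choose $x'$ with $h(x')=x$. The map $h$ preserves each rigid edge, so $x'$ is not on a reversed edge, and we can form $x''$. Then $x=\gamma(x'')=\sigma^Kh\eta(x'')$, and \eqref{eq:cut} gives $c(x'')\ge c(x)+K-\delta>c(x)$. We iterate this. The limit points of the resulting backward orbit have constant height $a$.
\end{proof}

\begin{lemma}\label{lem:forward}
The $\gamma$-orbit of every tame point converges to a background.
\end{lemma}

\begin{proof}
Suppose first that $x$ agrees with a glider $z$ on $[-n,\infty)$, where $n\ge L$. Then $\psi(x)$ agrees with $\psi(z)$ on $[-n-K+r,\infty)$, so $\gamma(x)$ agrees with $\sigma^{-N}(z)$ on $[-n-1,\infty)$. By induction, $\gamma^t(x)$ agrees with $\sigma^{-Nt}(z)$ on $[-n-t,\infty)$. The orbit thus converges to the left tail of $z$. We say that $x$ and its shifts \emph{escape}.

Now suppose that $x$ agrees with a background $q$ on $[\beta,\infty)$ and does not escape. We claim that $\gamma(x)$ agrees with $h(q)$ on $[\beta-1,\infty)$. If $x$ is not special, this holds because $h\psi_0$ is oblique. Otherwise, after shifting, $x$ agrees with a glider $z$ on $[-L,L)$. If $\beta\le L-N$, then $q$ is the right tail of $z$ and $x$ escapes. So $\beta>L-N>L'+r+1$. The points $\gamma(x)$ and $h\psi_0(x)$ agree on $[L'+r,\infty)$, and the claim follows.

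Hence either some point in the orbit of $x$ escapes, or the orbit converges to $h(q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gliders}]
Write $x\Rightarrow y$ if $x$ reaches a shift of $y$ under $\gamma$. This relation is transitive, and by Lemma~\ref{lem:oblique}(3) it holds between any two points of the same chain component.

We show that for every arc of $H$, a point of its source reaches a point of its target. A glider with left tail $p$ and right tail $q$ has a backward orbit converging to $q$ and a forward orbit converging to $p$. So $q\reach z\reach p$. Now let $x$ lie on an edge of type $(a,b)$ that is not reversed. By Lemma~\ref{lem:backward}, each $\sigma^n(x)$ is reached from a point of $C_a$. Letting $n\to\infty$, and using that $\reach$ is closed, we see that a point of $C_a$ reaches a point of $C_b$.

By Lemma~\ref{lem:H}, the relation $\Rightarrow$ now holds between any two points that lie in chain components. We have also seen that every transition point is reached from such a point. By Lemma~\ref{lem:forward} and the density of tame points, every point reaches a background. Hence $x\Rightarrow y$ for all $x,y\in X$.

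Fix a background $p$. Every $x$ satisfies $\sigma^i(p)\reach x\reach\sigma^{i'}(p)$ for some $i,i'$. Shifting the relation $\sigma^i(p)\reach\sigma^{i'}(p)$ repeatedly by $i'-i$ gives $\sigma^{i'}(p)\reach\sigma^i(p)$, because $p$ is periodic. So $x$ and $\sigma^i(p)$ reach each other. Thus $X$ is partitioned into finitely many classes of points that reach each other under $\gamma$. These classes are closed, hence clopen, and they are $\sigma^N$-invariant. As $X$ has only one sheet, there is only one class. So $\gamma$ is chain transitive.

It remains to check transmission. A glider shifted far enough to the left agrees with its right tail on $[-w,\infty)$. The orbits of these two points converge to backgrounds of different heights, so $\gamma$ transmits to the right.

For the other direction, take $x$ on an edge of type $(a,b)$ that is not reversed, with $\nu(x_0)>a$. By Lemma~\ref{lem:backward}, $x=\gamma^t(x^{-t})$ for a point with $c(x^{-t})>w+m$. Pumping to the right in $(w,w+m]$ gives a point $x'\in C_a$ that agrees with $x^{-t}$ on $(-\infty,w]$. Then $\gamma^t(x')\in C_a$ differs from $x$ at the origin, so $\gamma$ transmits to the left.
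\end{proof}

\subsection{Corollaries}

Theorem~\ref{thm:main} produces many generic limit sets that are not chain transitive.

\begin{corollary}
An indecomposable sofic shift that has a fixed point and no isolated point is a generic limit set.
\end{corollary}

\begin{proof}
A finite factor of it is a single cycle containing a fixed point, so it is one point. There is no bridge, by Lemma~\ref{lem:bridge}.
\end{proof}

\begin{corollary}
The SFT of nondecreasing sequences over $\{0,\dots,n\}$ is a generic limit set if and only if $n\ne1$.
\end{corollary}

\begin{proof}
It has one sheet. Its transition graph has $n+1$ vertices, any two of which are adjacent. For $n=1$ it is a single edge, and for $n\ge2$ every edge lies on a triangle.
\end{proof}

It is also asked in \cite{ENT23} whether realizability is decidable. We can answer this for indecomposable shifts, and identify the remaining problem exactly.

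\begin{corollary}\label{cor:decide}
It is decidable whether a given indecomposable sofic shift is a generic limit set. For arbitrary sofic shifts the problem is semidecidable, and it is Turing equivalent to deciding weak conjugacy of sofic shifts with one sheet and no bridge. The same holds with SFTs in place of sofic shifts.
\end{corollary}

\begin{proof}
From a presentation we can compute the syntactic monoid, the graph $\Delta$ and a height function. Lemma~\ref{lem:structure}(3) then gives the sheets and the summands, and decides (i). The points of a given type with $c(x)=0$ are recognized by a finite automaton on bi-infinite words, so we can decide whether there are none, one or several of them. This decides (iii).

Only (ii) remains. It is vacuous for indecomposable shifts. In general it is semidecidable, since we can enumerate block maps and compute their images. Conversely, two shifts with one sheet and no bridge are weakly conjugate if and only if their disjoint union is a generic limit set.
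\end{proof}

\section{Future work}\label{sec:future}

We have classified the sofic generic limit sets. We have not determined whether condition (ii) is decidable. By Corollary~\ref{cor:decide}, this is a question about factor maps alone; see \cite{Bo08} for related problems.

Beyond the sofic case, Theorem~\ref{thm:twoway} is the natural starting point. Its periodic point is used to park the islands before they merge. Theorem~\ref{thm:oneway} relies much more heavily on soficity.

\begin{ask}
Does Theorem~\ref{thm:twoway} hold without the periodic point? Which oblique endomorphisms of subshifts with decidable language are realizable?
\end{ask}

Our automata depend on blocks that are much longer than their distance to the origin. Such blocks are typical in the sense of category, but not for a Bernoulli measure.

\begin{ask}
Does the classification of Theorem~\ref{thm:main} also hold for Milnor's likely limit set with respect to the uniform Bernoulli measure?
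\end{ask}

\end{document}
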